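\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}

\begin{document}
\title{The Approximation Threshold of Submodular Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In submodular ranking, introduced by Azar and Gamzu, a ground set has to be ordered so as to minimize the weighted sum of the times at which given monotone submodular functions reach the value $1$. Let $\epsilon$ denote the least positive marginal value. The best known approximation ratio is $4\ln(1/\epsilon)+O(1)$, whereas set cover gives hardness $(1-o(1))\ln(1/\epsilon)$.

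We show that the correct leading constant is $2$. We give a deterministic polynomial-time algorithm with ratio $2\ln(1/\epsilon)+5.4$. For functions with values in $[0,1]$, its ratio is also at most $2H_k+O(1/H_k)$, where $k=1/\epsilon$ and $H_k$ is the harmonic number. Conversely, for every fixed integer $k$, any constant ratio below $2H_k$ is NP-hard to achieve. The approximation threshold for such functions is thus determined up to an additive term that tends to zero with $\epsilon$.
\end{abstract}

\section{Introduction}

For a set function $f:2^{[m]}\to\bbR_+$, write $f_S(j)=f(S\cup\{j\})-f(S)$ for the \emph{marginal value} of $j$ at $S$. The function is \emph{monotone} if all its marginal values are non-negative, and \emph{submodular} if $f_S(j)\ge f_T(j)$ whenever $S\subseteq T$ and $j\notin T$. All valuations in this paper are monotone and submodular, and vanish on the empty set. They are given by value oracles that return rational numbers. A bound on the bit length of these numbers is counted in the input size.

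In \emph{submodular ranking}, also called ranking with submodular valuations~\cite{AG}, we are given such functions $f^1,\ldots,f^n$ and rational weights $w_1,\ldots,w_n\ge0$. A set $S$ \emph{covers} $f^i$ if $f^i(S)\ge1$, and $[m]$ is assumed to cover every function. Under a linear ordering of $[m]$, the \emph{cover time} $c_i$ is the length of the shortest prefix that covers $f^i$. We seek an ordering of minimum cost $\sum_iw_ic_i$, and denote this minimum by $\opt$.

Let $\epsilon$ be the least positive marginal value of any $f^i$, or $1$ if that value exceeds $1$. We call an instance \emph{bounded} if all its functions take values in $[0,1]$. This normalization is common in later work (e.g.,~\cite{INZ,BDHL}), but it is not assumed in~\cite{AG}. Since truncating a function at $1$ may decrease $\epsilon$, we treat both settings. For real $k\ge1$, let
\[
H_k=\int_0^1\frac{1-z^k}{1-z}\,dz=\int_0^\infty\bigl(1-(1-e^{-u})^k\bigr)\,du .
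\]
This is the usual harmonic number for integer $k$, and $\max\{1,\ln k\}\le H_k\le1+\ln k$.

\subsection{Our results}

Azar and Gamzu~\cite{AG} proved that their adaptive residual updates algorithm has ratio at most $4\ln(1/\epsilon)+8$. For bounded instances, the work of Al-Thani, Cui and Nagarajan~\cite{ACN} gives $4\ln(1/\epsilon)+4$. To our knowledge, these are the best previous guarantees. The known lower bounds come from two special cases: $(1-o(1))\ln(1/\epsilon)$ from set cover~\cite{AG,Feige,DS}, and $4$ from min-sum set cover~\cite{FLT}.

Our first result halves the leading constant. Let $k=1/\epsilon$ for bounded instances and $k=2/\epsilon$ otherwise. For any $\delta>0$, we give a deterministic algorithm with ratio
\[
\min\bigl\{\,2\ln k+4,\ \ 2H_k+O(1/H_k)\,\bigr\}+\delta ,
\]
whose running time is polynomial in the input size and $1/\delta$ (Theorem~\ref{thm:approx}). In particular, ratio $2\ln(1/\epsilon)+5.4$ is attainable on all instances. Like the guarantee of~\cite{ACN}, the first bound holds under the weaker assumption that no function takes a value in $(1-1/k,1)$. The improvement requires a new algorithm: Appendix~\ref{app:greedy} shows that adaptive residual updates can lose a factor of $4H_k$.

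Our second result doubles the leading constant of the lower bound. For every integer $k\ge1$ and every $\delta>0$, bounded instances with $\epsilon\ge1/k$ are NP-hard to approximate within $2H_k-\delta$ (Theorem~\ref{thm:hard}). Consequently, unless $\mathrm P=\mathrm{NP}$, the best polynomial-time ratio for bounded instances whose positive marginal values are at least $\epsilon$ is
\[
2\ln(1/\epsilon)+2\gamma+o(1)\qquad\text{as }\epsilon\to0,
\]
where $\gamma=0.577\ldots$ is Euler's constant. For general instances, our two bounds differ by an additive $2\ln2+o(1)$. Since one function can be covered within $\ln(1/\epsilon)+O(1)$~\cite{Wolsey}, ranking for many functions is asymptotically twice as hard to approximate as ranking for one.

\subsection{Applications}

\noindent{\bf Search results and broadcast.} Azar and Gamzu proposed the problem as a model for ordering search results for several user types, and data segments for several clients. Both of our bounds apply to a simple version of these scenarios. Each user needs $k$ pieces of information, each item supplies some of the pieces, and the user waits until all $k$ have appeared. For large $k$, the approximation threshold for the average waiting time is $2H_k+o(1)$.

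\subsection{Previous work on special cases}

Bounded instances with $\epsilon=1$ are those of \emph{min-sum set cover}. Feige, Lov\'asz and Tetali~\cite{FLT} showed that its threshold is $4$, so the expression $2\ln k+4$ is also tight at $k=1$. In \emph{minimum latency set cover}~\cite{HL}, each function requires all elements of a given set. This problem has a $2$-approximation, which Bansal and Khot~\cite{BK} showed to be optimal under a variant of the Unique Games Conjecture. The factor $2$ in our lower bound has the same origin as theirs: a good ordering covers functions at a steady rate, while in a negative instance almost nothing can be covered early. Our reduction obtains this behavior from ordinary label cover, using a variant of Feige's partition systems~\cite{Feige}.

Both problems are cases of \emph{generalized min-sum set cover}, introduced by Azar, Gamzu and Yin~\cite{AGY}. Bansal, Gupta and Krishnaswamy~\cite{BGK} obtained a constant ratio from a time-indexed linear program with knapsack cover inequalities. Bansal, Batra, Farhadi and Tetali~\cite{BBFT} reached $4.642$ by transforming the fractional solution with a \emph{kernel} before rounding, and Bhangale and Zhang~\cite{BZ} recently reached $4.509$. We take from~\cite{BBFT} the kernel method and the use of convexity in its analysis. For $k=1$, our kernels reduce to their logarithmic kernel. The constant $2$ comes from adding a linear part.

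\subsection{Other related work}

Our relaxation is a time-indexed form of Wolsey's program for submodular cover~\cite{Wolsey}, whose inequalities are hard to separate. Gupta and Levin~\cite{GL}, building on Vondr\'ak's analysis of random sampling~\cite{Vondrak}, rounded Wolsey's program by a procedure that either succeeds or finds a violated inequality. We follow this round-or-separate approach (see also~\cite{CFLP}), and make it deterministic through a pessimistic estimator in the sense of Raghavan~\cite{Raghavan}.

Submodular ranking has been extended to metric and stochastic settings by Im, Nagarajan and van der Zwaan~\cite{INZ}, and to adaptive settings in~\cite{NKN,ACN}. It has also been used for stochastic querying, with exponentially many implicitly given functions~\cite{BDHL}. Our algorithm addresses the original problem, in which the functions are listed.

\section{A Bucket Insertion Scheme}

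This section presents the algorithm and its guarantee. We first assume that a rational $k\ge1$ is given for which one of the following holds:
\begin{itemize}
\item[(A)] the instance is bounded and $k\ge1/\epsilon$;
\item[(B)] $k\ge2/\epsilon$;
\item[(C)] no function takes a value in $(1-1/k,1)$.
\end{itemize}
The need to know $k$ is removed at the end of the analysis. We write $W=\sum_iw_i$ and assume $W>0$.

\subsection{The algorithm}

\noindent{\bf The relaxation.} Define the \emph{residual} of $f^i$ at $S$, and its \emph{drop} due to $j$, by
\[
r^i(S)=\begin{cases}0&\text{if }f^i(S)\ge1,\\ \max\{1,\,k(1-f^i(S))\}&\text{otherwise,}\end{cases}
\qquad d^i_S(j)=r^i(S)-r^i(S\cup\{j\}).
\]
Residuals lie in $\{0\}\cup[1,k]$, and drops are non-negative. The variable $x_{jt}$ below indicates that element $j$ has position $t$, and $y_{it}$ indicates that $f^i$ has cover time $t$. We write $C_i=\sum_{t=1}^mt\,y_{it}$ and minimize $\sum_iw_iC_i$ subject to
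\begin{align}
&x,y\ge0,\qquad\sum_{j=1}^mx_{jt}=1\quad(t\in[m]),\qquad\sum_{t=1}^my_{it}=1\quad(i\in[n]),\label{eq:simple}\\
&\sum_{s\le t}\sum_{j=1}^md^i_S(j)\,x_{js}\ \ge\ r^i(S)\sum_{s\le t}y_{is}\qquad(i\in[n],\ t\in[m],\ S\subseteq[m]).\label{eq:cover}
\end{align}

\noindent{\bf Tail functions and kernels.} The algorithm works with a \emph{tail function} $G$, which is one of
\[
G_1(r,u)=\min\{1,re^{-u}\},\qquad G_2(r,u)=1-(1-e^{-u})^r .
\]
We use $G_2$ only under (A) or (B). Informally, $G(r,u)$ bounds the probability that a function with residual $r$ remains uncovered after sampling with intensity $u$. For $r\in\{0\}\cup[1,k]$ and $u>0$, both functions take values in $[0,1]$, are non-decreasing in $r$, and are non-increasing and $1$-Lipschitz in $u$. For $G_2$, the last property follows from $r(1-z)z^{r-1}\le1$, valid for $r\ge1$ and $z\in[0,1]$. Moreover, $G(0,u)=0$ and $G(1,u)=e^{-u}$.

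A \emph{kernel} is a convex non-increasing function $h:(0,\infty)\to\bbR_+$ with $\int_0^\infty h(s)\,ds=1$. Its \emph{ratio} is
\[
\rho=\int_0^\infty G\bigl(k,h(1/\tau)\bigr)\,d\tau .
\]
Lemma~\ref{lem:kernel} specifies the kernel to be used with each tail function.

\medskip\noindent{\bf The buckets.} Let $\eta\in(0,1]$ be the reciprocal of an integer, and set $M=m/\eta^2$ and $N=7m^4/\eta^7$. The algorithm maintains sets $B_1,\ldots,B_{M+1}\subseteq[m]$, called \emph{buckets}, which need not be disjoint. The last bucket is always $[m]$. Let $S_b=B_1\cup\cdots\cup B_b$ and $S_0=\emptyset$. Given a point $(x,y)$ satisfying~\eqref{eq:simple}, define for $b\in[M]$
\[
\Lambda_b=\sum_{t=1}^mh\Bigl(\frac t{b\eta}\Bigr),\qquad\lambda_b=\Lambda_b-\Lambda_{b-1},\qquad u_{ib}=h\Bigl(\frac{C_i}{b\eta}\Bigr),
\]
with $\Lambda_0=\lambda_{M+1}=u_{i0}=0$. For $\theta\in[0,1]$, the \emph{potential} of the current buckets is
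\[
\Phi_\theta=\sum_{i=1}^nw_i\sum_{b=0}^M\bigl(|B_{b+1}|+\theta\lambda_{b+1}\bigr)\,G\bigl(r^i(S_b),\ \eta+\theta u_{ib}\bigr).
\]
Here $\theta$ is the fraction of rounds still to be performed. In each term, the first factor estimates the final size of a bucket, and the second estimates whether $f^i$ will have to wait for that bucket. A \emph{move} either adds one element to one of the first $M$ buckets, or does nothing.

\begin{algorithm}[ht]
\caption{Bucket Insertion}\label{alg:insert}
\begin{algorithmic}[1]
\Require A rational point $(x,y)$ satisfying~\eqref{eq:simple}
\Ensure A linear ordering of $[m]$, or an inequality~\eqref{eq:cover} violated by $(x,y)$
\State $B_1,\ldots,B_M\gets\emptyset$ and $B_{M+1}\gets[m]$
\For{$\ell\gets N-1$ down to $0$}
\If{\eqref{eq:cover} fails for some $i\in[n]$, $t\in[m]$ and $S\in\{S_0,\ldots,S_M\}$}\label{line:test}
\State\Return that inequality
\EndIf
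\State Make a move that minimizes $\Phi_{\ell/N}$ up to an additive error of $\eta W/N$\label{line:move}
\EndFor
\State\Return the elements of $B_1,\ldots,B_{M+1}$ in this order, keeping only first occurrences
\end{algorithmic}
\end{algorithm}

The complete scheme uses Algorithm~\ref{alg:insert} in place of a separation oracle for the ellipsoid method, and stops a run as soon as an ordering is produced.

\subsection{Analysis}

We show that the potential starts near $\rho\sum_iw_iC_i$, barely increases in any round, and essentially bounds the cost at the end. We then choose the kernels.

\begin{theorem}\label{thm:approx}
Let $k=1/\epsilon$ if the instance is bounded, and $k=2/\epsilon$ otherwise. For every $\delta>0$, one can deterministically compute, in time polynomial in the input size and $1/\delta$, an ordering of cost at most
\[
\Bigl(\min\Bigl\{2\ln k+4,\ 2H_k+\frac{130}{H_k}\Bigr\}+\delta\Bigr)\opt .
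\]
The ratio $2\ln k+4+\delta$ is also attained for every $k\ge1$ that satisfies {\rm(C)}.
\end{theorem}

\begin{proof}
We first verify that the linear program is a relaxation.

\begin{lemma}\label{lem:relax}
Some point satisfying~\eqref{eq:simple} and~\eqref{eq:cover} has $\sum_iw_iC_i=\opt$. Under {\rm(A)} or {\rm(B)}, every positive drop is at least $1$.
\end{lemma}

\begin{proof}
The $0/1$ point of an optimal ordering is feasible provided that
\begin{equation}\label{eq:drops}
\sum_{j\in T}d^i_S(j)\ge r^i(S)\qquad\text{whenever $T$ covers $f^i$.}
\end{equation}
Under (C) we have $r^i=k(1-\min\{f^i,1\})$, and~\eqref{eq:drops} holds because $\min\{f^i,1\}$ is monotone and submodular.

Under (A), if $f^i(S)<1$ then some element has a positive marginal value at $S$, so $f^i(S)\le1-\epsilon$. Hence (C) holds, and positive drops are at least $k\epsilon\ge1$.

Under (B), fix a set $S$ that does not cover $f^i$, as otherwise there is nothing to prove. Put $a=k(1-f^i(S))$ and $e_j=kf^i_S(j)\in\{0\}\cup[2,\infty)$. If $e_j=0$, the drop of $j$ is $0$. If $e_j\ge a$, the drop is $r^i(S)\ge1$. If $2\le e_j<a$, then $r^i(S)=a$ and the drop is $\min\{e_j,a-1\}\ge1$.

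Now let $T$ cover $f^i$, so that $\sum_{j\in T}e_j\ge a$ by submodularity. If some $j\in T$ has $e_j\ge a$, then~\eqref{eq:drops} is immediate. Otherwise at least two elements of $T$ have $e_j>0$, and $r^i(S)=a$. If one of them has drop $a-1$, another supplies the missing $1$. If none does, the drop of every $j\in T$ equals $e_j$. In both cases~\eqref{eq:drops} follows.
\end{proof}

\noindent{\bf The change in one round.} Since $h$ is non-increasing with integral $1$, and $C_i\ge1$, we have
\begin{equation}\label{eq:load}
\lambda_b\ge0\qquad\text{and}\qquad u_{ib}\le\Lambda_b\le b\eta\le m/\eta\qquad(b\in[M]).
\end{equation}

\begin{lemma}\label{lem:round}
Let $1/N\le\theta\le1$, and suppose that line~\ref{line:test} finds no violated inequality. Then there is a move after which $\Phi_{\theta-1/N}$ exceeds the current value of $\Phi_\theta$ by at most $\eta W/N$.
\end{lemma}

\begin{proof}
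Let $Z_{jb}=\sum_tx_{jt}\,h(t/(b\eta))$ for $b\in[M]$, and $Z_{j0}=0$. These numbers are non-decreasing in $b$, and $\sum_jZ_{jb}=\Lambda_b\le N$. Consider the random move that adds $j$ to $B_b$ with probability $(Z_{jb}-Z_{j,b-1})/N$, and does nothing with the remaining probability.

Fix $i$ and $0\le b\le M$. Let $r$ and $r'$ be the values of $r^i(S_b)$ before and after the move, and put $\Delta=u_{ib}/N$. For $b\ge1$,
\[
N\,\E[r-r']=\sum_th\Bigl(\frac t{b\eta}\Bigr)\sum_jd^i_{S_b}(j)\,x_{jt}
\ \ge\ r\sum_th\Bigl(\frac t{b\eta}\Bigr)y_{it}\ \ge\ r\,h\Bigl(\frac{C_i}{b\eta}\Bigr).
\]
The first inequality is a non-negative combination of the inequalities~\eqref{eq:cover} for $S_b$, because $h$ is non-negative and non-increasing. The second is Jensen's inequality. Thus $\E[r']\le(1-\Delta)r$. This also holds for $b=0$, where $\Delta=0$.

Let $a$ and $g$ be the two factors of the term $(i,b)$ of $\Phi_\theta$ before the move. Let $a'$ and $g'$ be the corresponding factors of $\Phi_{\theta-1/N}$ after it. Lemma~\ref{lem:relax} and Claim~\ref{claim:tail} below give $\E[g']\le g+2\Delta^2/\eta^2$.

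Let $I$ indicate that the move chooses bucket $b+1$, and put $p=\E[I]=\lambda_{b+1}/N$. Then $a-p\ge0$ and $a'\le a-p+I$. When $I=1$, the set $S_b$ does not change, so $g'\le g+\Delta$ by the Lipschitz property. Therefore
\[
\E[a'g']\le(a-p)\Bigl(g+\frac{2\Delta^2}{\eta^2}\Bigr)+p(g+\Delta)\le ag+\frac{2a\Delta^2}{\eta^2}+p\Delta .
\]
By~\eqref{eq:load}, we have $\Delta\le m/(\eta N)$. As $b$ varies, the values of $p$ sum to at most $m/(\eta N)$, and those of $a$ sum to at most $m(M+1)+m/\eta\le3m^2/\eta^2$. The expected increase of the potential is hence at most
\[
W\Bigl(\frac{6m^4}{\eta^6N^2}+\frac{m^2}{\eta^2N^2}\Bigr)\le\frac{\eta W}N ,
\]
and some move does at least as well.
\end{proof}

\begin{claim}\label{claim:tail}
Let $r\in\{0\}\cup[1,k]$, $u\ge\eta$ and $\Delta\ge0$. Let $r'\in[0,r]$ be a random variable with $\E[r']\le(1-\Delta)r$. If $G=G_2$, assume also that $r-r'$ never lies in $(0,1)$. Then
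\[
\E[G(r',u)]\le G(r,u+\Delta)+2\Delta^2/\eta^2 .
\]
\end{claim}

\begin{proof}
We may assume $r\ge1$. For $G_1$, concavity in the first argument gives
\[
\E[G_1(r',u)]\le\min\{1,(1-\Delta)re^{-u}\}\le G_1(r,u+\Delta).
\]
For $G_2$, write $z=1-e^{-u}$ and $\nu(u)=z^r$. Bernoulli's inequality gives $z^{-d}\ge1+d(1/z-1)$ for $d=0$ and for $d\ge1$. Taking $d=r-r'$, we obtain
\[
\E[z^{r'}]\ge z^r+\Delta rz^{r-1}(1-z)=\nu(u)+\Delta\nu'(u).
\]
Throughout $[\eta,\infty)$ we have $z\ge\eta/2$, and so
\[
\nu''\le r^2(1-z)^2z^{r-2}\le z^{-2}\bigl(r(1-z)\bigr)^2e^{-r(1-z)}\le4/\eta^2 .
\]
Taylor's theorem now yields $\E[z^{r'}]\ge\nu(u+\Delta)-2\Delta^2/\eta^2$, as required.
\end{proof}

\noindent{\bf The cost of the ordering.} We next compare the initial and final potentials.

\begin{lemma}\label{lem:cost}
Any ordering returned by Algorithm~\ref{alg:insert} costs at most $e^\eta\bigl((1+\eta)\rho+3\eta\bigr)\sum_iw_iC_i$.
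\end{lemma}

\begin{proof}
Fix $i$ and let $g_b=G(k,u_{ib})$. The function $\tau\mapsto G(k,h(C_i/\tau))$ is non-increasing and has integral $\rho C_i$. Hence $1=g_0\ge g_1\ge\cdots\ge g_M$ and $\eta\sum_{b=1}^Mg_b\le\rho C_i$. In particular, $mg_M=\eta^2Mg_M\le\eta\rho C_i$. Summation by parts and $\Lambda_b\le b\eta$ give
\[
\sum_{b=0}^{M-1}\lambda_{b+1}g_b\le\eta\sum_{b=0}^{M-1}g_b\le\eta+\rho C_i .
\]
The initial value of $\Phi_1$ is therefore at most $(1+\eta)\rho\sum_iw_iC_i+\eta W$. By Lemma~\ref{lem:round} and the tolerance in line~\ref{line:move}, the final value of $\Phi_0$ is larger by at most $2\eta W$.

The cover time of $f^i$ is at most the sum of $|B_{b+1}|$ over those $b\in\{0,\ldots,M\}$ for which $S_b$ does not cover $f^i$. For such $b$ we have $G(r^i(S_b),\eta)\ge G(1,\eta)=e^{-\eta}$. The cost is thus at most $e^\eta\Phi_0$, and the lemma follows from $W\le\sum_iw_iC_i$.
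\end{proof}

\noindent{\bf The choice of kernel.} For large $k$, both tail functions fall from nearly $1$ to nearly $0$ around $u=\ln k$. Up to scaling, we therefore want a convex function of small area that equals $\ln k$ at $s=1$. The triangle $\max\{2-s,0\}\ln k$ has area $2\ln k$. It has to be corrected near $s=0$, so that the integral defining $\rho$ converges.

\begin{lemma}\label{lem:kernel}
There is a kernel with $\rho\le2\ln k+4$ for $G_1$, and a kernel with $\rho\le2H_k+130/H_k$ for $G_2$.
\end{lemma}

\begin{proof}
Let $\bar h\ge0$ be convex and non-increasing with integral $A$, and let $J=\int_0^\infty G(k,\bar h(1/\tau))\,d\tau$. Then $h(s)=\bar h(As)$ is a kernel of ratio $AJ$.

\medskip{\sf (i) The function $G_1$.} Put $L=\ln k$ and
\[
\bar h(s)=\max\{0,\ 2\ln(2/s)+(2-s)L\}.
\]
This function is convex and non-increasing, is supported on $(0,2]$, and has $A=2L+4$. Let $\tau_0=(L+1)/(L+2)\ge1/2$. For $\tau\ge\tau_0$, the inequality $e^v\ge1+v$ gives
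\[
ke^{-\bar h(1/\tau)}=\bigl(2\tau e^{(L/2)(1-1/\tau)}\bigr)^{-2}\le\bigl((L+2)\tau-L\bigr)^{-2}.
\]
The right-hand side has integral $1/(L+2)$ over $[\tau_0,\infty)$. Hence $J\le\tau_0+1/(L+2)=1$.

\medskip{\sf (ii) The function $G_2$.} Put $\mu=H_k\ge1$ and
\[
\bar h(s)=\begin{cases}2\mu-2+2\ln(2/s)&\text{if }s\le2,\\ \max\{0,\,2\mu-s\}&\text{if }s\ge2.\end{cases}
\]
This function is convex and non-increasing, and $A=2\mu^2+2$. The inverse of its restriction to $(0,2\mu]$ is
\[
\psi(u)=\begin{cases}2\mu-u&\text{if }0\le u\le2\mu-2,\\ 2e^{-(u-2\mu+2)/2}&\text{if }u\ge2\mu-2.\end{cases}
\]
Let $Y>0$ be a random variable with $\Pr[Y>u]=G_2(k,u)$. Then $\E[Y]=\mu$ and
\[
J=\int_0^\infty\Pr[Y>\bar h(1/\tau)]\,d\tau=\E[1/\psi(Y)].
\]
For all $u\ge0$ we have $\psi(u)\ge2\mu-u$ and $|(\ln\psi)'(u)|\le1/2$. In particular, $\psi(u)\ge\mu e^{-|u-\mu|/2}$. Dividing the identity $\mu^2=u(2\mu-u)+(u-\mu)^2$ by $\mu^2\psi(u)$ gives
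\[
\frac1{\psi(u)}\le\frac u{\mu^2}+\frac{(u-\mu)^2e^{|u-\mu|/2}}{\mu^3}.
\]
Since $\ln k\le\mu\le1+\ln k$, every $v\ge0$ satisfies
\[
\Pr[Y>\mu+v]\le ke^{-\mu-v}\le e^{-v},\qquad
\Pr[Y<\mu-v]\le\exp(-ke^{v-\mu})\le\exp(-e^{v-1})\le e^{-v}.
\]
It follows that $\E[(Y-\mu)^2e^{|Y-\mu|/2}]\le2\int_0^\infty v^2e^{-v/2}\,dv=32$. We conclude that
\[
AJ\le(2\mu^2+2)\Bigl(\frac1\mu+\frac{32}{\mu^3}\Bigr)\le2\mu+\frac{130}\mu .\qedhere
\]
\end{proof}

\noindent{\bf Finding a point to round.} Algorithm~\ref{alg:insert} runs in time polynomial in the length of its input and $1/\eta$. Indeed, line~\ref{line:test} consists of exact rational comparisons, and line~\ref{line:move} only requires evaluating $mM+1$ explicit potentials to within $\eta W/(2N)$.

We use the following form of the ellipsoid method~\cite[Section~6.4]{GLS}. Suppose that a polyhedron is defined by rational inequalities of known polynomial bit length, and is given by a separation oracle. Then one can find a point in it, or determine that it is empty, in oracle-polynomial time.

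For a rational $K$, let $P_K$ be the polytope defined by~\eqref{eq:simple}, \eqref{eq:cover} and $\sum_iw_iC_i\le K$. We answer each query by checking~\eqref{eq:simple} and the last inequality, and then running Algorithm~\ref{alg:insert}. If it returns an ordering, we stop. Otherwise we have a valid separating inequality. If the method ends with a point of $P_K$, we run Algorithm~\ref{alg:insert} on that point, and it necessarily returns an ordering. Thus, whenever $P_K\ne\emptyset$, we obtain an ordering from a point with $\sum_iw_iC_i\le K$.

We have $W\le\opt\le mW$. Try all values $K=W(1+\eta)^\ell\le(1+\eta)mW$ with integer $\ell\ge0$, and keep the cheapest ordering. One of these values lies in $[\opt,(1+\eta)\opt]$. By Lemmas~\ref{lem:relax} and~\ref{lem:cost}, the resulting ratio is at most
\[
(1+\eta)e^\eta\bigl((1+\eta)\rho+3\eta\bigr)=\rho+O\bigl(\eta(\rho+1)\bigr).
\]
With the kernels of Lemma~\ref{lem:kernel}, a suitable $\eta=\Theta(\delta/(1+\ln k))$ makes the error at most $\delta/2$. Here we assume, without loss of generality, that $1/\delta$ is an integer.

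It remains to dispense with the knowledge of $k$. If the oracle values have at most $\beta$ bits, then $2/\epsilon$ and the least $k$ satisfying (C) are both at most $2^{O(\beta)}$. Run the scheme with both tail functions for every power of $1+\delta/4$, up to the first that exceeds this bound, and keep the cheapest ordering found. Each run takes polynomial time, whether or not its guess is valid. Conditions (A)--(C) persist when $k$ increases, and multiplying $k$ by at most $1+\delta/4$ increases each of $\ln k$ and $H_k$ by at most $\delta/4$. This adds at most $\delta/2$ to the ratio, and the theorem follows.
\end{proof}

\section{An Inapproximability Result}

We now show that the term $2H_k$ cannot be reduced. The hard instances use only explicit coverage functions of the form
\begin{equation}\label{eq:form}
f(S)=\frac1k\,\bigl|\{c\in[k]:S\cap K_c\ne\emptyset\}\bigr|,
\end{equation}
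where $K_1,\ldots,K_k$ are non-empty sets that depend on the function. Such instances are bounded and have $\epsilon\ge1/k$.

\begin{theorem}\label{thm:hard}
For every integer $k\ge1$ and every $\delta\in(0,1)$, it is NP-hard to approximate submodular ranking within $2H_k-\delta$, even if all weights are equal and all functions have the form~\eqref{eq:form}.
\end{theorem}

\begin{proof}
A \emph{label cover} instance is a biregular bipartite multigraph with sides $V$ and $U$, together with alphabets $\Sigma_V,\Sigma_U$ and a map $p_e:\Sigma_V\to\Sigma_U$ for each edge $e$. A labeling $\sigma$ of the vertices satisfies $e=(v,u)$ if $p_e(\sigma_v)=\sigma_u$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling. For every $s>0$, there are constant-size alphabets for which it is NP-hard to distinguish value $1$ from value at most $s$. This follows from the PCP theorem~\cite{AS,ALMSS} and parallel repetition~\cite{Raz}; see~\cite{Feige} for regularity.

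For $g:V\to\bbR$, let $\bar g(u)$ be the average of $g(v)$ over the edges $(v,u)$ at $u$. The following mixing property is proved in Appendix~\ref{app:mix}.

\begin{claim}\label{claim:mix}
For every $s>0$, the above problem remains NP-hard, with constant-size alphabets, on instances in which $\E_u|\bar g(u)-\E_vg(v)|\le s$ for all $g:V\to[0,1]$.
\end{claim}

\noindent{\bf The construction.} Let $q$ and $D$ be integer constants to be chosen later. The ground set is $V\times\Sigma_V\times[q]$, and we call the last coordinate of an element its \emph{color}. A function is generated by the following uniform and independent choices:
\begin{itemize}
\item a vertex $u\in U$ and a map $\chi:\Sigma_U\to[q]$;
\item for each $c\in[k]$, a map $\xi_c:\Sigma_U\to[D]$;
\item for each $c\in[k]$ and $d\in[D]$, an edge $e_{cd}=(v_{cd},u)$ at $u$.
\end{itemize}
The function is given by~\eqref{eq:form} with $K_c=\bigcup_{d\in[D]}K_{cd}$, where
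\[
K_{cd}=\bigl\{(v_{cd},\alpha,a):\ \xi_c(p_{e_{cd}}(\alpha))=d\ \text{ and }\ \chi(p_{e_{cd}}(\alpha))=a\bigr\}.
\]
The maps $\xi_c$ play the role of Feige's partition systems and account for the factor $H_k$. The map $\chi$, which is shared by all $k$ sets, accounts for the factor $2$.

The instance has one function for each outcome. There are polynomially many outcomes, and they are equally likely. We give them equal weights summing to $1$, so the cost of an ordering is the expected cover time of a random function.

\medskip\noindent{\bf Instances of value $1$.} Let $\sigma$ satisfy all edges, and put $A_a=\{(v,\sigma_v,a):v\in V\}$. Consider any function, and let $a=\chi(\sigma_u)$. For each $c$, taking $d=\xi_c(\sigma_u)$ gives $(v_{cd},\sigma_{v_{cd}},a)\in K_{cd}$. Hence $A_a$ covers the function. Since $a$ is uniform in $[q]$, an ordering that starts with $A_1,\ldots,A_q$ shows that
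\begin{equation}\label{eq:yes}
\opt\le|V|(q+1)/2 .
\end{equation}
In particular, no set $K_c$ is empty. If the construction produces an empty $K_c$, we may therefore reject the label cover instance at once.

\medskip\noindent{\bf Instances of value at most $s$.} Let $\ell$ be a further integer constant, and put
\[
T=qD|V|,\qquad F(z)=\bigl(1-(1-z)^D\bigr)^k,\qquad\zeta=\frac{kqD^2}\ell+(kD\ell)^2s+kDs .
\]

\begin{lemma}\label{lem:sound}
If $|S|\le t\le T$, then $S$ covers a random function with probability at most $F(t/T)+\zeta$.
\end{lemma}

\begin{proof}
Call $v$ \emph{heavy} if it is the first coordinate of more than $\ell$ elements of $S$. At most a fraction $qD/\ell$ of $V$ is heavy. Each $v_{cd}$ is uniform in $V$, so some $v_{cd}$ is heavy with probability at most $kqD^2/\ell$. At this cost in probability, we may delete from $S$ all elements of heavy vertices.

After the deletion, let $n_v\le\ell$ be the number of elements of $S$ with first coordinate $v$, and let $L_v\subseteq\Sigma_V$ be the set of their second coordinates. Define $g(v)=\min\{1,n_v/(qD)\}$, so that $\E_vg(v)\le t/T$.

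Say that edges $e=(v,u)$ and $e'=(v',u)$ \emph{collide} if $p_e(L_v)\cap p_{e'}(L_{v'})\ne\emptyset$. Let $\kappa$ be the probability that two independent random edges at a random $u$ collide. Label each $v$ by a random member of $L_v$. Independently, label each $u$ by choosing a random edge $e'=(v',u)$ and applying $p_{e'}$ to a random member of $L_{v'}$. Use arbitrary labels when a list is empty. This labeling satisfies an expected fraction at least $\kappa/\ell^2$ of the edges, so $\kappa\le\ell^2s$. Thus some two of the $kD$ chosen edges collide with probability at most $(kD\ell)^2s$.

Now fix $u$ and the edges $e_{cd}$, and suppose that no two of them collide. The event $S\cap K_{cd}\ne\emptyset$ depends only on the values of $\chi$ and $\xi_c$ on $p_{e_{cd}}(L_{v_{cd}})$. These $kD$ subsets of $\Sigma_U$ are disjoint, so the $kD$ events are independent. Each element with first coordinate $v_{cd}$ belongs to $K_{cd}$ with probability $1/(qD)$, so the event has probability at most $g(v_{cd})$. The conditional probability that $S$ covers the function is therefore at most
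\[
\prod_{c=1}^k\Bigl(1-\prod_{d=1}^D\bigl(1-g(v_{cd})\bigr)\Bigr).
\]
This expression is non-negative for every choice of edges, including those with collisions. Given $u$, the edges are independent, so its expectation over all choices is $F(\bar g(u))$. Finally, $F$ is non-decreasing and $kD$-Lipschitz on $[0,1]$, so Claim~\ref{claim:mix} gives $\E_uF(\bar g(u))\le F(t/T)+kDs$. Adding the three error terms proves the lemma.
\end{proof}

The cost of an ordering is the sum, over $t\ge0$, of the probability that its first $\min\{t,m\}$ elements do not cover the function. Lemma~\ref{lem:sound} and the monotonicity of $F$ yield
\begin{equation}\label{eq:no}
\opt\ge\sum_{t=0}^{T-1}\bigl(1-F(t/T)-\zeta\bigr)\ge T\int_0^1(1-F(z))\,dz-T\zeta=q|V|\,(I_D-D\zeta),
\end{equation}
where
\[
I_D=\int_0^D\Bigl(1-\bigl(1-(1-\theta/D)^D\bigr)^k\Bigr)\,d\theta .
\]
As $D\to\infty$, the integrand tends to $1-(1-e^{-\theta})^k$. Fatou's lemma thus gives $\liminf_{D\to\infty}I_D\ge H_k$.

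The ratio between the bounds~\eqref{eq:no} and~\eqref{eq:yes} is $\frac{2q}{q+1}(I_D-D\zeta)$. First choose $q$ and $D$ so that $\frac{2q}{q+1}I_D>2H_k-\delta/2$. Then choose $\ell$ large, and finally $s$ small, so that $D\zeta<\delta/4$. All these constants depend only on $k$ and $\delta$, and the ratio exceeds $2H_k-\delta$.
\end{proof}

\section{A Concluding Remark}

{\bf The lower-order terms.} Two additive gaps remain. For bounded instances with $\epsilon\ge1/k$ and integer $k$, the threshold lies between $\max\{4,2H_k\}$ and $\min\{2\ln k+4,\,2H_k+130/H_k\}$, unless $\mathrm P=\mathrm{NP}$. These bounds agree at $k=1$, and their difference vanishes as $k\to\infty$, but we do not know the exact threshold for any fixed $k\ge2$. For functions that may exceed $1$, our algorithm pays an additional $2\ln2+o(1)$. We leave open how much of this term is necessary.

\begin{thebibliography}{99}\small
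\bibitem{ACN} H. Al-Thani, Y. Cui and V. Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 1998.
\bibitem{AS} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 1998.
\bibitem{AG} Y. Azar and I. Gamzu. Ranking with submodular valuations. \emph{SODA}, 2011. arXiv:1007.2503.
\bibitem{AGY} Y. Azar, I. Gamzu and X. Yin. Multiple intents re-ranking. \emph{STOC}, 2009.
\bibitem{BBFT} N. Bansal, J. Batra, M. Farhadi and P. Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. \emph{SODA}, 2021. arXiv:2007.09172.
\bibitem{BGK} N. Bansal, A. Gupta and R. Krishnaswamy. A constant factor approximation algorithm for generalized min-sum set cover. \emph{SODA}, 2010.
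\bibitem{BK} N. Bansal and S. Khot. Optimal long code test with one free bit. \emph{FOCS}, 2009.
\bibitem{BZ} A. Bhangale and Y. Zhang. A 4.509-approximation algorithm for generalized min sum set cover. arXiv:2605.10031.
\bibitem{BDHL} E. J. R. Brody, H. Diwan, L. Hellerstein and T. Lidbetter. On extensions of the unanimous vote problem. arXiv:2609.36508.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{DS} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 1998.
\bibitem{FK} U. Feige and J. Kilian. Two-prover protocols: low error at affordable rates. \emph{SIAM J. Comput.}, 2000.
\bibitem{FLT} U. Feige, L. Lov\'asz and P. Tetali. Approximating min sum set cover. \emph{Algorithmica}, 2004.
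\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GL} A. Gupta and R. Levin. The online submodular cover problem. \emph{SODA}, 2020. Revised version: arXiv:2510.08883.
\bibitem{HL} R. Hassin and A. Levin. An approximation algorithm for the minimum latency set cover problem. \emph{ESA}, 2005.
\bibitem{INZ} S. Im, V. Nagarajan and R. van der Zwaan. Minimum latency submodular cover. \emph{ACM Trans. Algorithms}, 2016.
\bibitem{Mosh} D. Moshkovitz. Parallel repetition from fortification. \emph{FOCS}, 2014.
\bibitem{NKN} F. Navidi, P. Kambadur and V. Nagarajan. Adaptive submodular ranking and routing. \emph{Oper. Res.}, 2020.
\bibitem{Raghavan} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 1988.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
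\bibitem{Vondrak} J. Vondr\'ak. \emph{Submodularity in Combinatorial Optimization}. PhD thesis, Charles University, 2007.
\bibitem{Wolsey} L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica}, 1982.
\end{thebibliography}

\appendix
\section{Additional Details}

This appendix contains the two arguments postponed above.

\subsection{Adaptive residual updates are insufficient}\label{app:greedy}

Given the current prefix $S$, the algorithm of~\cite{AG} appends an element $j$ of maximum \emph{score}
\[
\sum_{i:\,f^i(S)<1}w_i\min\Bigl\{1,\frac{f^i_S(j)}{1-f^i(S)}\Bigr\},
\]
with ties broken arbitrarily. The next example combines the factor $4$ that greedy loses on min-sum set cover~\cite{FLT} with the factor $H_k$ that it loses on set cover.

\begin{theorem}
For every integer $k\ge1$, the worst-case ratio of adaptive residual updates on bounded instances with $\epsilon=1/k$ is at least $4H_k$.
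\end{theorem}

\begin{proof}
Let $P=k!$, let $B$ be a large integer, and put $a_b=1/(b(b+1))$. There are $(B+2)P$ \emph{main} elements, numbered from $1$. For each \emph{level} $b\in[B]$ and \emph{type} $r\in[k]$, partition $[2P]$ into blocks of size $r$, and create one \emph{decoy} element for each block. Each level thus has $2PH_k$ decoys.

For each level $b$, main element $o\le(b+2)P$ and $z\in[2P]$, create a function of weight $a_b/((b+2)P)$. It has the form~\eqref{eq:form}, where $K_r$ consists of $o$ and the decoy of level $b$ and type $r$ whose block contains $z$. The functions with a given pair $(b,z)$ have total weight $a_b$. Those with a given pair $(b,o)$ have total weight $2a_b/(b+2)=a_b-a_{b+1}$.

We claim that the algorithm may select all decoys first, by increasing level, and by decreasing type within a level. Suppose that it has followed this order so far, and that the next decoy has level $b$ and type $r$. All functions of lower levels are covered, and each function of level $b$ lacks either $r$ or $r-1$ of its decoys. An unselected decoy of level $b$ and type $r$ has score $r\cdot a_b/r=a_b$. A decoy of the same level and type $r'<r$ has score at most $r'a_b/(r-1)\le a_b$. A decoy of level $b'>b$ has score at most $a_{b'}$. A main element has score at most $\sum_{b'=b}^B(a_{b'}-a_{b'+1})<a_b$. The next decoy therefore has maximum score, as claimed.

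Level $b$ has total weight $2Pa_b$, so this run costs at least $4P^2H_k\sum_{b=1}^B(b-1)a_b$. Listing the main elements first, in their natural order, costs at most $P^2\sum_{b=1}^B(b+3)a_b$. Both sums are $\ln B+O(1)$, so the ratio of the two bounds tends to $4H_k$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:mix}}\label{app:mix}

We hide each vertex of $V$ among random dummy vertices, an idea familiar from~\cite{FK,Mosh}. Let $R=\lceil s^{-2}\rceil$, and replace $V$ and $\Sigma_V$ by $V^R$ and $\Sigma_V^R$. For every tuple $\mathbf v=(v_1,\ldots,v_R)$, index $c\in[R]$ and original edge $e=(v_c,u)$, create an edge $(\mathbf v,u)$ whose map applies $p_e$ to coordinate $c$ of the label. The new instance is biregular and has polynomial size.

A labeling that satisfies all original edges extends coordinatewise to one that satisfies all new edges. Conversely, fixing $c$ and all coordinates other than $c$ partitions the new edges into copies of the original instance. Hence the value does not increase.

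Given $g:V^R\to[0,1]$, put $g_0=g-\E g$ and $g_c(v)=\E[g_0(\mathbf v)\mid v_c=v]$ for $c\in[R]$. For uniform $\mathbf v$, the variables $g_c(v_c)$ are independent with mean zero, and $\E[g_0(\mathbf v)g_c(v_c)]=\E g_c^2$. Bessel's inequality gives $\sum_{c=1}^R\E g_c^2\le\E g_0^2\le1$. Moreover,
\[
\bar g(u)-\E g=\frac1R\sum_{c=1}^R\bar g_c(u),
\]
where the averages on the right are taken in the original graph. By Jensen's inequality and biregularity,
\[
\E_u\bigl(\bar g(u)-\E g\bigr)^2\le\frac1R\sum_{c=1}^R\E g_c^2\le\frac1R\le s^2 .
\]
The Cauchy--Schwarz inequality completes the proof.\qed

\end{document}
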